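# Collapsing three-dimensional closed Alexandrov spaces: a proof without flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Mitsuishi and Yamaguchi's classification of three-dimensional closed Alexandrov spaces that collapse with curvature bounded below and diameter bounded above. A classical unknotting lemma replaces their smoothing and flow arguments, and one area inequality replaces their equivariant limit arguments.

**Contents.** 1. Introduction. 2. Preliminaries. 3. Small balls and a covering argument. 4. The case that $\dim X=2$ and $\partial X=\emptyset$. 5. The case that $\dim X=2$ and $\partial X\ne\emptyset$. 6. The case that $X$ is a circle or an interval. 7. The case that $X$ is a point.

## 1. Introduction

This paper gives a shorter route to the topology of collapsing three-dimensional closed Alexandrov spaces.

Let $M_i$ be three-dimensional Alexandrov spaces with curvature $\ge-1$ and uniformly bounded diameters. Assume that they are closed, that is, compact and without boundary. By Gromov's compactness theorem, a subsequence converges to an Alexandrov space $X$.

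**Problem 1.1.** Given $X$, what can $M_i$ be for large $i$?

If $\dim X=3$, then $M_i$ is homeomorphic to $X$ by Perelman's stability theorem [P1, K]. If the dimension drops, Yamaguchi's fibration theorem [Y1, Y2, F] describes the collapse over the almost regular part of $X$. Shioya and Yamaguchi [SY] solved the problem for orientable Riemannian three-manifolds; later treatments of Riemannian collapse include [MT, CaGe, KL]. Mitsuishi and Yamaguchi [MY] solved it for Alexandrov spaces. The later papers [GGN, MY2] build on their result, of which we know no other proof.

### 1.1. Main results

We write $\approx$ for homeomorphism. The symbols $I$, $D^n$, $P^n$, $T^2$, $K^2$ and $\mathrm{Mo}$ denote the interval, disk, projective space, torus, Klein bottle and Möbius band. The solid Klein bottle is $S^1\tilde\times D^2$. The orientable and the non-orientable twisted $I$-bundles over $K^2$ are $K^2\tilde\times I$ and $K^2\hat\times I$. The closed cone over $A$ is $K_1(A)$. At a point $x$ of an Alexandrov surface, $\ell_x$ is the length of the space of directions $\Sigma_x$.

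**Example 1.2.** The space $B(\mathrm{pt})=(S^1\times D^2)/\big((z,v)\sim(\bar z,-v)\big)$ has boundary $K^2$. It consists of two copies of $K_1(P^2)$ glued along a disk. Its projection to the disk $D^2/\pm1$ has an interval over the center and circles elsewhere.

A *generalized Seifert fibration* over a compact surface is a circle bundle away from finitely many interior points. Near each of these it is a Seifert fibered solid torus or the projection of Example 1.2. The *order* $\mu$ of a circle fiber is its multiplicity. An interval fiber is given order $2$.

In the following statements $M_i\to X$ is as above and $i$ is large.

**Theorem 1.3.** *If $X$ is a surface without boundary, then $M_i$ is a generalized Seifert fiber space over $X$. The order of the fiber over $x$ satisfies $\mu\ell_x\le2\pi$. In particular, singular fibers lie over essential singular points, those with $\operatorname{rad}\Sigma_x\le\pi/2$.*

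**Definition 1.4.** A *block* is $D^2\times I$ or $\mathrm{Mo}\times I$, projected to $I$, or the cone
$$K_1(P^2)\approx\{|x^2+y^2-z^2|\le1,\ \min(x^2+y^2,z^2)\le1\}/\pm1,$$
projected to $[-1,1]$ by $x^2+y^2-z^2$. The fibers of the cone change from disks to Möbius bands at its vertex.

A *chain* $\pi:C\to\Gamma$ over an arc or circle is a finite succession of blocks glued along end fibers. Its *side* is the union of the circles $\partial\pi^{-1}(x)$. A chain over a circle is a *generalized solid torus* or a *generalized solid Klein bottle*, according as its side is $T^2$ or $K^2$. Its *type* is half its number of cones.

**Theorem 1.5.** *If $X$ is a surface with boundary, then $M_i$ is homeomorphic to a generalized Seifert fiber space over $X$ with a generalized solid torus or Klein bottle $\pi:C\to\Gamma$ attached over each component $\Gamma$ of $\partial X$. The Seifert fiber over $x\in\Gamma$ is identified with $\partial\pi^{-1}(x)$. Singular fibers satisfy $\mu\ell_x\le2\pi$, and cone vertices lie over corner points, those with $\ell_x\le\pi/2$.*

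**Theorem 1.6.** *If $X$ is a circle, then $M_i$ is a bundle over $S^1$ with fiber $S^2$, $P^2$, $T^2$ or $K^2$.*

Let $E$ be a compact, possibly disconnected surface, and let $\sigma$ be an involution of $E$ with finitely many fixed points. We call
$$I(E,\sigma)=(E\times[-1,1])/\big((x,t)\sim(\sigma x,-t)\big)$$
a *generalized $I$-bundle*. If $E$ is closed and connected and $\sigma$ has $k>0$ fixed points, we write $S_k=E/\sigma$ and $B(S_k)=I(E,\sigma)$. For the spaces below, this agrees with the notation of [MY] for neighborhoods of two-dimensional souls, by Lemma 2.6.

**Theorem 1.7.** *If $X$ is an interval, then $M_i$ is the union of two spaces from one row of this table, glued along their boundaries.*

| Boundary | Spaces |
|---|---|
| $S^2$ | $D^3$, $\ P^3-\operatorname{int}D^3$, $\ B(S_2)$ with $S_2\approx S^2$ |
| $P^2$ | $K_1(P^2)$ |
| $T^2$ | $S^1\times D^2$, $\ S^1\times\mathrm{Mo}$, $\ K^2\tilde\times I$, $\ B(S_4)$ with $S_4\approx S^2$ |
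| $K^2$ | $S^1\tilde\times D^2$, $\ K^2\hat\times I$, $\ B(\mathrm{pt})$, $\ B(S_2)$ with $S_2\approx P^2$ |

**Corollary 1.8.** *If $X$ is a point, then $M_i$ is homephomorphic to one of the following: a space as in Theorem 1.3 or 1.5 with a nonnegatively curved base; a space as in Theorem 1.6 or 1.7; a closed nonnegatively curved Alexandrov space with finite fundamental group.*

These are Theorems 1.3, 1.5, 1.7, 1.8 and Corollary 1.9 of [MY]. We do not treat their Corollary 1.6, which realizes Theorem 1.5 by a Gromov–Hausdorff approximation.

The plan and the main ideas are as follows.

Section 2 states the background. Theorems 2.1–2.5 predate [MY] and are also quoted there. We add classical three-manifold topology and the ramified orientation cover of Harvey and Searle [HS], which is used in dimension three in [GG, GGN]. We use no result of [MY]. Nor do we use smooth approximation, the equivariant fibration theorem, the Margulis lemma or the Poincaré conjecture.

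Section 3 shows that, near a point $p$ of a limit surface, the local orbifold fundamental group modulo the fiber has order at most $2\pi/\ell_p$. Unwrapping a collapsed solid torus to bound its multiplicity goes back to [SY]; compare also [MT]. The form proved here covers boundary points and non-manifold points as well.

Sections 4 and 5 treat limit surfaces. The flow theorem of [MY] serves to match metric spheres with the fibration. We observe that these surfaces separate the ends of a product, so they are unknotted for topological reasons, as in the work of Edwards [Ed] and Brown [B]. The division of a boundary collar into balls and tubes comes from [SY, MY]. Cao and Ge [CaGe] earlier based a Riemannian collapsing argument on Perelman's Morse theory.

Sections 6 and 7 deduce the remaining cases by rescaling.

## 2. Preliminaries

### 2.1. Conventions and notations

In Sections 2–5, $M_i\to X$ is a pointed convergent sequence of complete three-dimensional Alexandrov spaces without boundary and with curvature $\ge-1$. We do not assume compactness, so that the results apply after rescaling.

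A subscript $i$ marks an object in $M_i$ converging to the corresponding object in $X$. Radii are fixed first, and then $i$ is taken large. We pass to subsequences freely, since it suffices to prove each theorem for a subsequence of any given subsequence.

We write $d_A$ for the distance from $A$. The closed ball, open ball, sphere and closed annulus are $B(p,r)$, $U(p,r)$, $S(p,r)$ and $A(p;a,b)$. The non-manifold points of $M_i$ are isolated and have neighborhoods $K_1(P^2)$. For $V\subset M_i$, let $V^*$ be $V$ with these points removed. Surfaces in three-manifolds are locally flat, hence tame.

### 2.2. Preliminaries from Alexandrov geometry

The function $d_A$ is *regular* at $x$ if some direction at $x$ makes an angle $>\pi/2$ with all directions to $A$. Fix a small absolute constant $\theta_0$. We call $(d_A,d_B)$ *regular* at $x$ if:

- $\Sigma_x$ is $\theta_0$-close to the unit sphere of its dimension;
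- directions to $A$ and to $B$ make angles $>\pi/2-\theta_0$;
- some direction makes an angle $>2\pi/3$ with all of these.

**Theorem 2.1** (Perelman [P1, P2]; see [F, §5]). *Near a regular point, such a map to $\mathbb R$ or $\mathbb R^2$ is topologically the projection of a product. Where it is regular and proper, it is a fiber bundle. If $d_p$ is regular on $B(p,r)-\{p\}$, then $B(p,r)\approx K_1(\Sigma_p)$.*

In $M_i$, regular points are therefore manifold points, and regular fibers are submanifolds. We also use Siebenmann's theorem [Sie]: a proper map that is locally a product projection, and whose fibers are manifolds possibly with boundary, is a bundle.

Fix $\varepsilon\ll\theta_0$, and let $\theta$ denote quantities that tend to $0$ with $\varepsilon$. Call $t>0$ a *good radius* for $p\in X$ if every $x\in S(p,t)$ has a direction making an angle $>\pi-\varepsilon$ with all directions to $p$. Angles are lower semicontinuous under convergence. Hence goodness is an open condition, and it makes $d_{p_i}$ regular near $S(p_i,t)$. We have two consequences.

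**(G1)** All radii in some interval $(0,r_p]$ are good. If $X$ is noncompact and nonnegatively curved, all large radii are good. This follows from convergence to the tangent cone and to the asymptotic cone.

**(G2)** If $[a,b]$ consists of good radii, the distance functions make $A(p;a,b)$ and $A(p_i;a,b)$ products over $[a,b]$. For good $t$, exactly one component of $S(p_i,t)$ lies near each component $c$ of $S(p,t)$. Indeed, two points of the sphere near $c$ are joined by a broken geodesic near $c$, which the product structure projects into the sphere.

**Theorem 2.2** (Stability [P1, K]). *If $\dim X=3$, then $X$ has no boundary, and $B(p_i,R)\approx B(p,R)$ for every good radius $R$. If $X$ is also compact, then $M_i\approx X$.*

If $\dim X=2$, put $X^\circ=\{x\in\operatorname{int}X:\ell_x>2\pi-2\varepsilon\}$. Interior points of spheres of good radius belong to $X^\circ$. By (G1), each compact subset of $X$ therefore contains only finitely many points of $\operatorname{int}X-X^\circ$. Points of $M_i$ near a compact subset of $X^\circ$ are $(3,\theta)$-strained, because $\partial M_i=\emptyset$ [BGP, 12.8]. So their spaces of directions are almost round.

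**Theorem 2.3** (Fibration [Y2, Theorem 1.2]; see [F, Corollary 1.3, §§4–5]). *If $\dim X=2$, there are circle bundles $f_i$ from subsets of $M_i$ onto domains exhausting $X^\circ$, with the following property. For $x\in X^\circ$, we have $x_i\to x$ if and only if $f_i(x_i)$ is eventually defined and tends to $x$.*

This form follows from the statement for compact domains by a diagonal choice.

**Theorem 2.4** (Rescaling [Y3, §3], extending [SY, Key Lemma 3.6]). *Let $\dim X\in\{1,2\}$ and $p\in X$, and take $r_p$ small enough. For a subsequence there are $p_i\to p$ satisfying one of the following.*

*(a) $d_{p_i}$ is regular on $B(p_i,r_p)-\{p_i\}$.*

*(b) For some $\lambda_i\to0$, $d_{p_i}$ is regular where $\lambda_i<d_{p_i}\le r_p$. Moreover, $(\lambda_i^{-1}M_i,p_i)$ converges to a noncompact nonnegatively curved space $(Y,y)$ with $\dim Y>\dim X$.*

### 2.3. The soul theorem

We call the following five spaces *models*:
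$$D^3,\qquad K_1(P^2),\qquad S^1\times D^2,\qquad S^1\tilde\times D^2,\qquad B(\mathrm{pt}).$$
Their fundamental groups are cyclic. A space is *standard* if it is a model, or a connected $I(E,\sigma)$ in which $E$ is closed and each component of $E$ has $\chi\ge0$.

**Theorem 2.5** ([SY, Theorem 9.6 and §14]). *Let $Y$ be a noncompact nonnegatively curved Alexandrov space.*

*(1) Suppose that $\dim Y=3$ and $\partial Y=\emptyset$. Then $Y$ deformation retracts to a soul $S$, which is a point, a circle or a closed surface. In the first two cases $Y$ is homeomorphic to the interior of a model. If $S$ is a surface and $Y$ is a topological manifold, then $Y$ is isometric to a flat line bundle over $S$.*

*(2) Suppose that $\dim Y=2$. Then $Y$ is homeomorphic to a plane or half-plane, or is a flat cylinder, Möbius strip, half-cylinder or strip. For a plane, $\sum_x(2\pi-\ell_x)\le2\pi$.*

The statement in [SY] about non-manifolds with two-dimensional soul was corrected in [MY]. We derive what we need in that case directly.

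The *ramified orientation cover* of a non-orientable Alexandrov space without boundary is the completion of the orientation cover of its manifold part. It is an Alexandrov space with the same lower curvature bound, and its deck involution is an isometry [HS, Theorem A]. In dimension three it is a manifold.

**Lemma 2.6.** *If $S$ is a surface in Theorem 2.5(1), then $Y$ is isometric to $F\times\mathbb R$ or $(F\times\mathbb R)/(\sigma,-1)$. Here $F$ is a closed nonnegatively curved surface and $\sigma$ is an involution with finitely many fixed points. Thus in all cases of Theorem 2.5(1), $Y$ is the interior of a standard space.*

*Proof.* We may assume that $Y$ is not a manifold. Let $\tilde Y$ be its ramified orientation cover, with involution $\tau$. Triangulate $Y$ and take a mod $2$ cycle $z$ representing $[S]\ne0$.

Suppose that the preimage of $z$ bounds a finite chain $w$. Then $w+\tau w$ is a finite $3$-cycle in a connected open manifold, so it vanishes. Hence $w$ descends to a chain bounded by $z$, a contradiction.

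Thus $H_2(\tilde Y;\mathbb Z_2)\ne0$, and $\tilde Y$ is a flat line bundle over a surface. Since $\tilde Y$ is orientable, the orientation character of that surface defines a cover $\hat S\times\mathbb R\to\tilde Y$ of degree at most two. The character is a homotopy invariant, so $\tau$ lifts.

Therefore $Y$ is the quotient of $\hat S\times\mathbb R$ by a finite group of product isometries whose nontrivial elements have isolated fixed points. The subgroup acting trivially on $\mathbb R$ has index at most two and acts freely. Let $F$ be the quotient of $\hat S$ by this subgroup. ∎

### 2.4. Preliminaries from topology

We use three standard facts about surfaces (see [Ep, Lic]).

**(S1)** Up to isotopy, $K^2$ has exactly one two-sided nonseparating simple closed curve, and exactly one curve dividing it into two Möbius bands.

**(S2)** Let $u,v:T\to S^1$ be circle bundle projections. If their fibers are isotopic, they are homotopic up to a reflection of $S^1$. If they are homotopic, then $v=u\circ\varphi$ for a homeomorphism $\varphi$ isotopic to the identity.

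**(S3)** Every homeomorphism of an annulus or Möbius band is isotopic to a linear automorphism of its $I$-bundle structure.

The next lemma is of the kind proved in [Ed, B]. We recall how it follows from the usual product theorems.

**Lemma 2.7.** *Let $F$ and $F'$ be compact connected surfaces, with $F'$ properly embedded in $F\times(0,1)$ and separating the ends. Assume one of the following:*

1. *both are closed, and $\chi(F')\ge\chi(F)$;*
2. *both are closed, and $F\times[0,1]$ lies in a product $F'\times\mathbb R$ having $F'$ as a level;*
3. *each is a disk or a Möbius band.*

*Then $F'$ cuts $F\times[0,1]$ into two copies of $F\times I$, each having $F'$ as an end. Hence an isotopy fixed near the ends moves $F'$ to $F\times\{1/2\}$.*

*Proof.* Under (2), $H_1(F';\mathbb Z_2)$ injects into $H_1(F;\mathbb Z_2)$, so (1) holds.

Assume (1). A closed connected surface homologous to $F$ mod $2$ projects to $F$ with odd degree, so its Euler characteristic is at most $\chi(F)$. Compressing $F'$ would produce such a component with Euler characteristic greater than $\chi(F')$. So $F'$ is incompressible, and it is $\pi_1$-injective by the loop theorem.

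Assume (3). Then $\partial F'$ is a core of $\partial F\times I$. If $F$ is a disk, the two-sided surface $F'$ is orientable, hence a disk. If $F$ is a Möbius band, $\partial F'$ has infinite order, so $F'$ is a $\pi_1$-injective Möbius band.

In every case, van Kampen's theorem shows that both pieces are $\pi_1$-injective in $F\times I$. Hence the inclusion of the end $F$ into either piece is an isomorphism on $\pi_1$.

For $F=S^2$ or $D^2$, Alexander's theorem makes the pieces products. For $F=P^2$, each piece has two projective boundary components and is doubly covered by $S^2\times I$, so it is $P^2\times I$ by Livesay's theorem [Liv, R]. In the other cases $\pi_1F$ is infinite, and the pieces have no fake cells and no boundary spheres. Under these conditions the $\pi_1$-isomorphism makes them products [BC; He, Theorem 10.2]. ∎

## 3. Small balls and a covering argument

**Lemma 3.1.** *Let $p_i\to p$ be as in Theorem 2.4, and let $0<\rho\le r_p$. In case (a), and in case (b) with $\dim Y=3$, the ball $B(p_i,\rho)$ is standard. If $\dim X=2$, it is always a model.*

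*Proof.* In case (a) the ball is a cone over $S^2$ or $P^2$. In case (b), Theorems 2.1 and 2.2 give, for large $R$,
$$B(p_i,\rho)\approx B(p_i,R\lambda_i)\approx B(y,R).$$
By Lemma 2.6, $Y$ is the interior of a standard space $W$. Each end of $Y$ has two product structures, one from $d_y$ and one from a collar of $\partial W$. Lemma 2.7(2) gives $B(y,R)\approx W$.

If $\dim X=2$, choose three distinct points on a small sphere about $p$. Segments from $p_i$ to their lifts converge to three rays in $Y$. By monotonicity of comparison angles, these rays diverge linearly from one another. In the spaces $F\times\mathbb R$ and $(F\times\mathbb R)/(\sigma,-1)$, however, every sphere about $y$ lies in two sets of uniformly bounded diameter. So the soul is not a surface, and $W$ is a model. ∎

Now let $\dim X=2$. The point $p\in X$ may lie on the boundary. Put $U_i=U(p_i,r_p)$, and let $h_i$ be the fiber of $f_i$ over a point of $X^\circ\cap U(p,r_p)-\{p\}$. This set is connected, so any two such points give, for large $i$, the same normal subgroup $\langle\!\langle h_i\rangle\!\rangle$. Define
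$$G_i=\pi_1(U_i^*)/\langle\!\langle h_i\rangle\!\rangle .$$
By (G2), $\pi_1(U_i^*)$ can be computed in a concentric ball of any smaller fixed radius.

**Proposition 3.2.** *For large $i$, the group $G_i$ is finite and $|G_i|\,\ell_p\le2\pi$.*

*Proof.* Suppose that $|G_i|\ge m$ along a subsequence, where $m$ is an integer. We show that $m\ell_p\le2\pi$.

Take the regular cover of $U_i^*$ with group $G_i$, lift the length metric, and fill in the punctures. The result $\hat U_i$ is locally isometric to $M_i$ or to its ramified orientation cover. So it has curvature $\ge-1$ locally. Choose $\hat p_i$ over $p_i$.

For fixed small $s>0$, the preimage of $U(p_i,s)$ is connected by (G2). It is the union of the balls $U(\gamma\hat p_i,s)$ for $\gamma\in G_i$. Hence $G_i$ is generated by elements moving $\hat p_i$ less than $2s$. At least $m$ elements have word length less than $m$ in these generators. Since $s$ is arbitrary, we can choose $m$ distinct elements of each $G_i$ whose displacements at $\hat p_i$ tend to $0$.

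Closed balls of radius less than $r_p$ about $\hat p_i$ are compact. The local form of Toponogov's theorem therefore gives comparison on a ball of fixed radius $r'$ about $\hat p_i$ (see [LN, §4.1], and [LN, §2] for the local theory). These balls subconverge to a ball $B(z,r')$ of curvature $\ge-1$. The projections converge to a $1$-Lipschitz map $\varphi:B(z,r')\to X$.

Let $x\in X^\circ$ with $0<|px|<s\ll r'$, and let $\Delta$ be a small disk about $x$. The fundamental group of $f_i^{-1}(\Delta)$ is generated by the fiber, so our cover is trivial over this set. The set contains a ball of fixed radius about $x_i$.

Lift a segment $p_ix_i$ from $\hat p_i$, and apply the $m$ chosen elements to its endpoint. The resulting points are the centers of $m$ disjoint isometric copies of a ball of fixed radius about $x_i$. In the limit, $x$ has $m$ distinct preimages in $B(z,s)$, near each of which $\varphi$ is an isometry.

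Thus the limit is two-dimensional. Since $X^\circ$ has full measure, the Bishop inequality gives
$$m\cdot\operatorname{area}B(p,s)\le\operatorname{area}B(z,s)\le2\pi(\cosh s-1).$$
Divide by $s^2/2$ and let $s\to0$. ∎

## 4. The case that $\dim X=2$ and $\partial X=\emptyset$

The construction and the lemma of this section also apply when $X$ has boundary.

Let $c\subset X^\circ$ be a simple closed curve, with a thin annular neighborhood $N\subset X^\circ$. Let $T$ be a closed connected surface separating the ends of $f_i^{-1}(N)\approx f_i^{-1}(c)\times I$. Suppose that $\chi(T)=0$, or that $c$ and $T$ are corresponding components of spheres of good radius.

Then Lemma 2.7(1), respectively (2), gives an isotopy supported in $f_i^{-1}(N)$ that moves $T$ to $f_i^{-1}(c)$. After composing $f_i$ with its final map, we have $T=f_i^{-1}(c)$. We call this *straightening* $T$. It changes $f_i$ only by a homotopy within $N$.

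**Lemma 4.1.** *Let $p\in\operatorname{int}X$, let $p_i$ be as in Theorem 2.4, and let $2\rho\le r_p$. Put $B_i=B(p_i,\rho)$ and straighten $\partial B_i$. Then $f_i|_{\partial B_i}$ extends to a generalized Seifert fibration $B_i\to B(p,\rho)$. Only the fiber over $p$ can be singular, and its order satisfies $\mu\ell_p\le2\pi$.*

*Proof.* By Lemma 3.1, $B_i$ is a model. Its boundary is a circle bundle over a circle, with fiber $h_i$. This leaves three cases, and we apply Proposition 3.2 to each.

*Suppose $B_i\approx S^1\times D^2$.* Write $h_i$ as $\mu\ge0$ times a generator of $\pi_1B_i$. Then $G_i=\mathbb Z/\mu\mathbb Z$, so $\mu\ne0$ and $\mu\ell_p\le2\pi$. As $h_i$ is not a meridian, it is a fiber of a Seifert fibration of $B_i$ whose core has multiplicity $\mu$.

*Suppose $B_i\approx S^1\tilde\times D^2$.* By (S1), $h_i$ is a meridian. Then $G_i=\mathbb Z$, which is impossible.

*Suppose $B_i\approx B(\mathrm{pt})$.* By (S1), $h_i$ is isotopic to a fiber of Example 1.2. It preserves orientation, so the orientation character maps $G_i$ onto $\mathbb Z_2$. Hence $2\ell_p\le2\pi$.

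In the first and third cases we have a fibration of $B_i$ over a disk whose boundary fibers are isotopic to $h_i$. Identify this disk with $B(p,\rho)$, with center $p$ and suitable orientation. By (S2), an isotopy in a collar makes the fibration agree with $f_i$ on $\partial B_i$. ∎

*Proof of Theorem 1.3.* Take disjoint small balls about the finitely many points of $X-X^\circ$, and straighten the corresponding spheres in $M_i$. Outside the balls $f_i$ is a circle bundle. Extend it over them by Lemma 4.1. ∎

## 5. The case that $\dim X=2$ and $\partial X\ne\emptyset$

Put $g=d_{\partial X}$. Let $g_i$ be the distance from a closed subset of $M_i$ converging to $\partial X$.

### 5.1. Slices

**Lemma 5.1.** *If $x\in\partial X$ and $|px|$ is a good radius for $p$, then $(d_p,g)$ is regular at all interior points near $x$. For each compact set of such points, $(d_{p_i},g_i)$ is regular at the nearby points of $M_i$.*

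*Proof.* Choose $q$ so that all directions from $x$ to $p$ and to $q$ make angles $>\pi-\varepsilon$. Since $\ell_x>\pi-\varepsilon$, there is a point $z$ close to $x$ with $g(z)>(1-\theta)|xz|$. At an interior point $x'$ very close to $x$, let $\alpha,\beta,\xi,\zeta$ be any directions to $p,q,\partial X,z$.

Semicontinuity gives $\angle(\alpha,\beta)>\pi-\varepsilon$. The function $g$ is semiconcave up to the boundary [P1; Pet, §3.3]. So its derivative along $\zeta$ exceeds $1-\theta$, and $\angle(\xi,\zeta)>\pi-\theta$.

Let $w\in\partial X$ be the foot of the segment with direction $\xi$. This segment is perpendicular to $\partial X$, so it makes an angle $\le\pi/2$ with every direction at $w$. Thus $\tilde\angle x'wp\le\pi/2$. As $|x'w|$ is small,
$$\angle(\alpha,\xi)\ge\tilde\angle px'w>\pi/2-\theta.$$
Likewise $\angle(\beta,\xi)>\pi/2-\theta$.

The circle $\Sigma_{x'}$ has length at most $2\pi$. Hence $\alpha,\xi,\beta,\zeta$ lie in this order at spacings $\pi/2\pm\theta$. A direction halfway between $\beta$ and $\zeta$ makes an angle $>3\pi/4-\theta$ with every $\alpha$ and every $\xi$. These lower bounds pass to $M_i$ by semicontinuity. ∎

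Let $J\subset\partial X$ be an arc that $d_p$ maps homeomorphically onto an interval $[a,b]$ of good radii. For small $\delta$, let $Q$ be the part near $J$ of
$$\{a\le d_p\le b,\ g\le\delta\},$$
and define $Q_i\subset M_i$ in the same way.

Each $S(p,t)$, $t\in[a,b]$, is a one-manifold with one endpoint on $J$. By Lemma 5.1, $g$ is strictly monotone along it near that endpoint. Hence $(d_p,g)$ identifies $Q$ with $[a,b]\times[0,\delta]$. We call $F=Q_i\cap S(p_i,t)$ a *slice*.

**Lemma 5.2.** *The function $d_{p_i}$ makes $Q_i$ a product $F\times[a,b]$, and $F$ is a disk or a Möbius band. A fiber of $f_i$ near $\partial F$ is homotopic, near $\partial F$, to a power of $\partial F$.*

*Proof.* The function $d_{p_i}$ is regular on $Q_i$, and $(d_{p_i},g_i)$ is regular along $g_i=\delta$. So $d_{p_i}|_{Q_i}$ is locally a product projection, and it is a bundle by Siebenmann's theorem.

The sets $F$ and $\partial F$ converge to an arc and a point. Each is a retract of a neighborhood of fixed size, by Theorem 2.1. As in (G2), both are therefore connected. For $\partial F$ the neighborhood can be taken to be $\partial F\times D^2$. It contains a fiber of $f_i$, which proves the last assertion.

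Take $t\in(a,b)$ and let $x$ be the point of $J\cap S(p,t)$. By Lemma 3.1, some ball $B(x_i,s)\subset Q_i$ of fixed radius is a model. For $\delta'\ll s$, this ball contains $F_0=F\cap\{g_i\le\delta'\}$. By Lemma 5.1, $F$ is $F_0$ with a collar added. So the isomorphism $\pi_1F_0\to\pi_1Q_i$ factors through a cyclic group. A compact surface with one boundary circle and cyclic fundamental group is a disk or a Möbius band. ∎

**Lemma 5.3.** *Let $t$ be good for $p$, and let $c$ be an arc component of $S(p,t)$. The corresponding component $S$ of $S(p_i,t)$ consists of two slices joined by an annulus.*

*Proof.* The complement of the two slices has closure $A=S\cap\{g_i\ge\delta\}$. This is a connected surface with two boundary circles. Take a thin disk $\Delta\subset X^\circ$ around the arc $c\cap\{g\ge\delta\}$. The solid torus $V=f_i^{-1}(\Delta)$ contains $A$ and lies in a product neighborhood $S\times I$ given by (G2).

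Being two-sided in $V$, the surface $A$ is orientable. The map $H_1(A;\mathbb Z_2)\to H_1(S;\mathbb Z_2)$ factors through $H_1(V;\mathbb Z_2)$, so it has rank at most one. A handle in $A$ would give rank at least two. Hence $A$ is an annulus. ∎

### 5.2. Balls at boundary points

**Lemma 5.4.** *Let $p\in\partial X$, let $p_i$ be as in Theorem 2.4, and let $2\rho\le r_p$. Then $B_i=B(p_i,\rho)$ is a block whose end fibers are the two slices of $\partial B_i$. If it is a cone over $P^2$, then $\ell_p\le\pi/2$.*

*Proof.* By Lemma 5.3, $\partial B_i$ is $S^2$, $P^2$ or $K^2$, according as zero, one or two slices are Möbius bands. Since $B_i$ is a model, in the first two cases it is the cone over its boundary. A homeomorphism of boundaries that matches the slices with the end fibers of the block then extends by coning.

In the third case, suppose that $B_i\approx B(\mathrm{pt})$. Then $\pi_1B_i^*$ is the infinite dihedral group acting on $\mathbb R\times D^2$ by
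$$(t,v)\mapsto(t+n,v),\qquad (t,v)\mapsto(n-t,-v),\qquad n\in\mathbb Z.$$
All its orientation-reversing elements have order two. The core $b$ of a slice $F$ reverses orientation, so $\partial F=b^2$ is trivial. By Lemma 5.2, $h_i$ is trivial as well. Then $G_i$ is infinite, contrary to Proposition 3.2.

So $B_i\approx S^1\tilde\times D^2\approx\mathrm{Mo}\times I$. By (S1), we may take the slices as its ends.

Finally, if $\ell_p>\pi/2$, some distance function $d_a$ is regular at $p$. Then $M_i$ is a manifold on a ball of fixed radius about $p_i$, and by (G2) on all of $B_i$. ∎

### 5.3. Decomposition of $M_i$

We prove a local form of Theorem 1.5, which is also needed in Section 6.

**Proposition 5.5.** *Let $\dim X=2$, let $y_i\to y$, and let $R$ be good for $y$. Put $\Omega=B(y,R)$. Then $B(y_i,R)$ is homeomorphic to a generalized Seifert fiber space over $\Omega$ with a chain attached, fiber by fiber along its side, over each component of $\Omega\cap\partial X$. Singular fibers satisfy $\mu\ell_x\le2\pi$, and cone vertices lie over points with $\ell_x\le\pi/2$.*

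*Proof. Step 1: subdivision.* Call an arc $[p,q]\subset\partial X$ *radial from $p$* if it lies in $U(p,r_p)$. By (G2), $d_p$ is monotone on such an arc.

Every compact arc of $\partial X$ has a finite subdivision into arcs, each radial from one of its ends. Indeed, let $s$ be the supremum of the points reachable in this way from the initial point. An arc radial from $s$ joins $s$ to a reachable point, so $s$ is reachable. Unless $s$ is the final point, another arc radial from $s$ passes beyond it.

Subdivide each component $\Gamma$ of $\Omega\cap\partial X$ in this way. If $\Gamma$ is an arc, first set aside at each end a short *terminal arc* on which $d_y$ is monotone with good values.

Let $\mathcal P\subset U(y,R)$ consist of the division points and the interior points of $X$ in $\Omega-X^\circ$. Choose their lifts by Theorem 2.4. Take $\rho$ so small that the balls $B(p,2\rho)$, $p\in\mathcal P$, are disjoint, lie in $U(y,R)$, and meet only the subdivision arcs ending at their centers. Require also $2\rho\le r_p$. Then take $\delta\ll\rho$.

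*Step 2: the chains.* For an arc $[p,q]$ radial from $p$, apply Lemma 5.2 to its part where $\rho\le d_p\le|pq|$. For a terminal arc with inner end $q$, apply it with $d_y$. In either case we obtain $Q_i\approx F\times I$. One end lies in $U(q_i,\rho)$, and the other is a slice of $S(p_i,\rho)$ or $S(y_i,R)$.

The sphere $S(q_i,\rho)$ meets $Q_i$ in one of its own slices, which separates the ends. By Lemma 2.7(3), the *tube* $Q_i-U(q_i,\rho)$ is a product between two slices. By Lemma 5.4, the tubes and balls along $\Gamma$ form a chain. We choose its projection so that each cone vertex lies over the center of its ball.

*Step 3: the complement.* Put
$$\Omega'=\{d_y\le R,\ \ g\ge\delta,\ \ d_p\ge\rho\text{ for all }p\in\mathcal P\}\subset X^\circ,$$
and define $\Omega_i'\subset M_i$ by the same inequalities. The surface $\Omega'$ is obtained from $\Omega$ by removing interior disks and a collar of each $\Gamma$, made of half-disks and rectangles. Identify the inner edge of this collar with $\Gamma$, piece by piece.

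Let $c$ be a component of $\partial\Omega'$, and let $T$ be the corresponding component of $\partial\Omega_i'$. One possibility is that $c$ and $T$ are components of spheres of good radius. Otherwise $c$ alternates between arcs of such spheres and sides of rectangles. In that case, by Lemma 5.3 and Step 2, $T$ is a cyclic union of annuli, one near each arc. Hence $\chi(T)=0$. There is then a circle bundle $u:T\to c$ that takes each annulus to its arc and agrees with the chain projections on their sides.

The functions defining $\Omega_i'$ converge to those defining $\Omega'$. So $T$ separates the ends of $f_i^{-1}(N)$ for a thin annulus $N$ around $c$, and $\Omega_i'$ agrees with $f_i^{-1}(\Omega')$ outside these sets. Straighten every $T$. This gives a circle bundle $f_i:\Omega_i'\to\Omega'$.

Where $u$ is defined, the original $f_i$ took each annulus of $T$ into a small contractible neighborhood of its arc, and each junction circle near its vertex. Thus $f_i|_T$ is homotopic to $u$ in $N$, and this remains true after straightening. By (S2), an isotopy in a collar makes $f_i|_T=u$.

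Finally, extend $f_i$ over the interior balls by Lemma 4.1, and stretch the base across the collars to identify it with $\Omega$. ∎

*Proof of Theorem 1.5.* Take $R>\operatorname{diam}X$. This radius is good because its sphere is empty, and $B(y_i,R)=M_i$. ∎

## 6. The case that $X$ is a circle or an interval

The *vertical boundary* of $I(E,\sigma)$ is the image of $\partial E\times[-1,1]$. By (S3), gluing generalized $I$-bundles along components of their vertical boundaries gives a generalized $I$-bundle. We use three examples.

**(I1)** A product $F\times I$, with vertical boundary $\partial F\times I$.

**(I2)** The cone $K_1(P^2)=I(D^2,-1)$. Any Möbius band in $P^2$ can serve as its vertical boundary.

**(I3)** A generalized Seifert fiber space over a disk with one singular fiber, of order two. This is $I(S^1\times[-1,1],\sigma)$, with $\sigma(z,s)=(-z,-s)$ for a circle fiber and $\sigma(z,s)=(\bar z,-s)$ for an interval fiber. The preimage of any boundary arc of the disk can serve as its vertical boundary.

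**Proposition 6.1.** *If $\dim X=1$, the balls $B_i=B(p_i,\rho)$ of Lemma 3.1 are always standard.*

*Proof.* Only case (b) with $\dim Y=2$ remains. For large $R$ we have $B_i\approx B(p_i,R\lambda_i)$. Apply Proposition 5.5 to $\lambda_i^{-1}M_i\to Y$ and $\Omega=B(y,R)$. By (G1) and (G2), $Y$ is $\Omega$ with $S(y,R)\times[0,\infty)$ attached, which determines the topology of $\Omega$.

Every component of $\partial B_i$ is a circle bundle over a circle, or two slices joined by an annulus. So it has $\chi\ge0$. We now go through Theorem 2.5(2). The flat surfaces carry no singular fibers and no cones.

*Cylinder or Möbius strip.* Here $B_i$ is a circle bundle over an $I$-bundle over $S^1$. It is therefore an $I$-bundle over $T^2$ or $K^2$.

*Strip.* Here $B_i$ is a union of three pieces of type (I1).

*Half-cylinder.* The Seifert part is a collar, so $B_i$ is a disk bundle or a Möbius band bundle over $S^1$. The former is a model. The latter is an $I$-bundle, by (S3).

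*Plane.* A singular fiber of order $\mu$ contributes at least $2\pi(1-1/\mu)\ge\pi$ to the sum in Theorem 2.5(2). If there is at most one, $B_i$ is $S^1\times D^2$ or $B(\mathrm{pt})$. Otherwise there are exactly two, both of order two. An arc separating them cuts $B_i$ into two pieces of type (I3).

*Half-plane.* Apply the same inequality to the double of $Y$, a nonnegatively curved plane. Each singular fiber contributes twice, and each cone contributes at least $\pi$.

If there is a singular fiber, it is unique and has order two, and there are no cones. Then $B_i$ is a piece (I3) glued to a piece (I1).

Otherwise the Seifert part is a collar, and $B_i$ is a chain over an arc with at most two cones. With at most one cone, it is $D^3$, $\mathrm{Mo}\times I$ or $K_1(P^2)$, hence a model. Two cones glued along a disk give $B(\mathrm{pt})$. The gluing map is irrelevant here, since it extends to $P^2$ and then to the cone. Two cones glued along a Möbius band give a generalized $I$-bundle, by (I2). ∎

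*Proof of Theorems 1.6 and 1.7.* Let $p,q$ be antipodal points of the circle, or the ends of the interval. Every radius in $(0,|pq|)$ is good for both. Choose $p_i,q_i$ by Theorem 2.4, and take $\rho$ small.

Each component of $S(q_i,\rho)$ separates the ends of a component of the product $A(p_i;|pq|-2\rho,|pq|-\rho/2)$. This product lies in the product $A(q_i;\rho/4,3\rho)$. By Lemma 2.7(2) and (G2),
$$M_i\approx B(p_i,\rho)\cup_\partial B(q_i,\rho).$$
Both balls are standard by Proposition 6.1.

If $X$ is a circle, each ball has two boundary components. A standard space with disconnected boundary is $F\times I$ with $\chi(F)\ge0$. This proves Theorem 1.6.

If $X$ is an interval, the boundaries are connected. The five models appear in the table. For $I(E,\sigma)$ with $E$ connected, the number $k$ of fixed points is even, and $\chi(E)=2\chi(E/\sigma)-k$. If $k>0$, then $E$ is orientable exactly when $E/\sigma$ is. The possibilities are therefore:

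| $E\to E/\sigma$ | $k$ | $I(E,\sigma)$ |
|---|---|---|
| $S^2\to P^2$ | $0$ | $P^3-\operatorname{int}D^3$ |
| $T^2\to T^2$ | $0$ | $S^1\times\mathrm{Mo}$ |
| $T^2\to K^2$ | $0$ | $K^2\tilde\times I$ |
| $K^2\to K^2$ | $0$ | $K^2\hat\times I$ |
| $S^2\to S^2$ | $2$ | $B(S_2)$ |
| $K^2\to P^2$ | $2$ | $B(S_2)$ |
| $T^2\to S^2$ | $4$ | $B(S_4)$ |

These are the remaining entries of Theorem 1.7. ∎

## 7. The case that $X$ is a point

*Proof of Corollary 1.8.* Rescale $M_i$ to have diameter one. A subsequence converges to a compact nonnegatively curved space $Y$ of positive dimension. If $\dim Y\le2$, the preceding theorems apply. If $\dim Y=3$, then $M_i\approx Y$, and we may assume that $\pi_1Y$ is infinite.

By the splitting theorem, the universal cover of $Y$ is $\mathbb R^k\times Z$, where $k\ge1$ and $Z$ is closed and simply connected. Thus $k=1$ or $k=3$.

If $k=1$, the deck group preserves the product, and we shrink the factor $Z$. If $k=3$, then $Y$ is a closed flat three-manifold. By the classification of these [W, §3.5], its holonomy preserves a plane spanned by lattice vectors, and we shrink this plane.

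In both cases $Y$ collapses with nonnegative curvature to a circle or an interval. So Theorem 1.6 or 1.7 describes $Y$. ∎
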